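\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Me}{\mathcal M_{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\widetilde q}
\newcommand{\tf}{\tau_{\mathrm{free}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Spectral dimensions for arbitrary overlaps]{Spectral dimensions of Kre\u{\i}n--Feller operators for weak Gibbs measures on self-similar fractals with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

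\begin{abstract}
We determine the spectral dimension of the Kre\u{\i}n--Feller operator, and the $L^q$-spectrum for $0\le q\le 1$, for every weak Gibbs measure on every self-similar set in the line. There is no separation or arithmetic hypothesis, and exact overlaps are allowed. The answer is a variational principle over ergodic measures or, equivalently, a max--min formula in the R\'enyi entropies of the underlying random walk confined to a direction. The direction cannot be omitted: the formula known for separated systems is false in general, even if coinciding maps are counted only once. The proof combines the recent entropy-rate formula for self-similar measures with heights on finitely generated fields. In the nonlinear setting we obtain a variational principle for all $\mathcal C^1$-IFS, and a pressure formula for exponentially separated analytic IFS.
\end{abstract}

\maketitle
\tableofcontents

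\section{Introduction and statement of main results}

This paper concerns the Dirichlet eigenvalues of the Kre\u{\i}n--Feller operator $\Delta_\varrho$ when the measure $\varrho$ on $[0,1]$ is generated by an iterated function system (IFS) whose pieces may overlap in any way. Self-similar measures under the open set condition (OSC) were treated by Fujita \cite{Fu} and by Solomyak and Verbitsky \cite{SV}. Special classes with overlaps were treated by Ngai \cite{Ng} and by Ngai, Tang and Xie \cite{NTX}, and general weak Gibbs measures by Kesseb\"ohmer and Niemann \cite{KNa,KNb}.

Let $N_\varrho(x)$ count the eigenvalues in $[0,x]$. The \emph{spectral dimension} is
\[
s_\varrho:=\lim_{x\to\infty}\frac{\log N_\varrho(x)}{\log x}.
\]
For a self-similar measure with weights $p_i$ and ratios $r_i$ under the OSC, it solves $\sum_i(p_i|r_i|)^s=1$. By \cite{KNb}, it exists for every weak Gibbs measure and is the fixed point of the \emph{$L^q$-spectrum}
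\[
\beta_\varrho(q):=\lim_{n\to\infty}\beta_n(q),\qquad
\beta_n(q):=\frac1{n\log 2}\log\sum_{C\in\mathcal D_n}\varrho(C)^q,\qquad q\in[0,1].
\]
Here $\mathcal D_n$ consists of the intervals $((j-1)2^{-n},j2^{-n}]$, $j\in\Z$, and zero terms are omitted from all sums of $q$-th powers.

This does not yet give the value of $s_\varrho$, because $\beta_\varrho$ depends on how the pieces overlap at all scales. Using a theorem of Barral and Feng \cite{BF}, the value is found in \cite[Theorem 1.5]{KNb} for self-similar measures of dimensionally regular systems. By Hochman's theorem \cite{Ho}, these include the exponentially separated ones. The entropy-rate formula, proved recently by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}, shows that they include all systems without exact overlaps. When exact overlaps occur, formulas for $s_\varrho$ seem to be known only under additional separation or finiteness conditions. We add three things.
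\begin{itemize}
\item We compute $\beta_\varrho$ on $[0,1]$, and hence $s_\varrho$, for all weak Gibbs measures and all IFS of similarities.
\item We show that the Barral--Feng formula, corrected in the natural way for exact overlaps, is valid above its phase transition and can fail below it.
\item We prove a variational principle for every $\mathcal C^1$-IFS and deduce a pressure formula for nonlinear analytic systems with overlaps.
\end{itemize}

Let $\Phi=(T_i)_{i\in I}$ be a non-trivial $\mathcal C^1$-IFS with coding map $\pi$ and geometric potential $\varphi$. Let $\nu$ be a weak $\psi$-Gibbs measure on $I^\N$ and $\varrho=\nu\circ\pi^{-1}$; see Section~\ref{sec:ifs} for the definitions. Write $\M$ for the shift-invariant probability measures on $I^\N$ and $\Me$ for the ergodic ones. For $m\in\M$ with entropy $h(m)$, put
\[
\chi(m):=-\int\varphi\dd m,\qquad J(m):=-h(m)-\int\psi\dd m\ \ge 0 .
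\]
These are the Lyapunov exponent of $m$ and its entropy rate relative to $\nu$.

Suppose now that $T_i(x)=r_ix+b_i$. If $\omega$ has law $m$, then $T_{\omega|_n}=T_{\omega_1}\circ\dots\circ T_{\omega_n}$ is a random affine map. With $H$ denoting Shannon entropy, we set
\[
h_\Phi(m):=\lim_{n\to\infty}\frac1nH(T_{\omega|_n}),\qquad d(m):=\min\{h_\Phi(m),\chi(m)\}.
\]
Let $R:=\{|r_i|:i\in I\}$. A \emph{direction} is a probability vector $\theta=(\theta_r)_{r\in R}$. We write $\Theta$ for the set of directions and $\chi_\theta:=-\sum_r\theta_r\log r$. The \emph{straight words} in direction $\theta$ are the elements of
\[
W_n(\theta,\eps):=\Bigl\{u\in I^n:\ \bigl|\#\{l\le j:|r_{u_l}|=r\}-j\theta_r\bigr|\le\eps n\ \text{ for all } j\le n,\ r\in R\Bigr\}.
\]
For $W\subset I^n$ and an affine map $g$, let $\nu_W(g)$ be the total $\nu$-measure of the cylinders $[u]$ with $u\in W$ and $T_u=g$. Define
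\[
\tau_\theta(q):=\frac1{\chi_\theta}\lim_{\eps\downarrow0}\liminf_{n\to\infty}\frac1n\log\sum_g\nu_{W_n(\theta,\eps)}(g)^q .
\]
Finally, for a continuous function $f$ on $[0,1]$, let
\[
\widehat f(q):=\min_{q\le p\le1}\Bigl(1+\frac qp\bigl(f(p)-1\bigr)\Bigr)\quad(0<q\le1),\qquad \widehat f(0):=\min\{1,f(0)\}.
\]
If $f$ is convex, $\widehat f$ is its largest convex minorant with value at most $1$ at $0$.

\begin{thm}\label{thm:main}
Let $\varrho$ be a weak Gibbs measure with respect to any non-trivial IFS of similarities. Then, for all $q\in[0,1]$,
\[
\beta_\varrho(q)=\sup_{m\in\Me}\frac{(1-q)\,d(m)-q\,J(m)}{\chi(m)}=\max_{\theta\in\Theta}\widehat\tau_\theta(q).
\]
The spectral dimension is the fixed point of this function, namely
\[
s_\varrho=\sup_{m\in\Me}\frac{d(m)}{d(m)+\chi(m)+J(m)} .
\]
\end{thm}

\begin{rem}
The translations $b_i$ enter only through the list of identities $T_u=T_w$. So two systems with the same ratios and the same identities have the same spectral dimension for every potential, however close their distinct cylinders come. Under the OSC we have $d=h$ and $d+\chi+J=-\int(\psi+\varphi)\dd m$, and we recover the pressure formula of \cite[Theorem 1.1]{KNb}.
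\end{rem}

\begin{cor}\label{cor:half}
A non-trivial self-similar measure $\varrho$ satisfies $s_\varrho=1/2$ if and only if $\dim_H\varrho=1$.
\end{cor}

It is natural to ask whether the directions can be dropped. Let $\tau(q)$ be the unique $t\in\R$ with
\begin{equation}\label{eq:tau}
P_\Phi(q,t):=\lim_{n\to\infty}\frac1n\log\sum_g\nu_{I^n}(g)^q\,|g'|^t=0 .
\end{equation}
For Bernoulli weights and no exact overlaps, this is the equation $\sum_ip_i^q|r_i|^{t}=1$. Put $\tq:=0$ if $\tau(0)\le1$. Otherwise let $\tq$ be the smallest minimizer of $p\mapsto(\tau(p)-1)/p$ on $(0,1]$. With $\zeta$ the fixed point of $\tau$, the fixed point of $\widehat\tau$ is
\[
\widehat s=\begin{cases}\zeta&\text{if }\zeta\ge\tq,\\ \tq/(1+\tq-\tau(\tq))&\text{if }\zeta<\tq.\end{cases}
\]
This is the expression in \cite[Theorem 1.5]{KNb}, with maps counted in place of words.

\begin{thm}\label{thm:closed}
In the setting of Theorem~\ref{thm:main} we have $\beta_\varrho\le\widehat\tau$ on $[0,1]$ and $\beta_\varrho=\tau$ on $[\tq,1]$. In particular $s_\varrho\le\widehat s$, with equality if $\zeta\ge\tq$. The attractor has Hausdorff and Minkowski dimension $\min\{1,\tau(0)\}$.

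Moreover, $\beta_\varrho=\widehat\tau$ on $[0,1]$ and $s_\varrho=\widehat s$ in each of the following cases:
\begin{enumerate}
\item all $|r_i|$ are equal, as for Bernoulli convolutions;
\item $0<\tq<1$ and $\tau$ is differentiable at $\tq$;
\item there are no exact overlaps.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:example}
There is a self-similar measure with rational ratios, translations and weights for which $s_\varrho<\widehat s$. For this measure, $\Me$ cannot be replaced by $\M$ in Theorem~\ref{thm:main}.
\end{thm}

We turn to nonlinear systems. For $m\in\Me$, the measure $m\circ\pi^{-1}$ is exact dimensional by Feng and Hu \cite[Theorem 2.8]{FH}. Its dimension, which we denote by $\dim m$, is at most $\min\{1,h(m)/\chi(m)\}$. We call $\Phi$ \emph{exponentially separated} if, for some $c>0$ and infinitely many $n$, all distinct $u,w\in I^n$ satisfy $\|T_u-T_w\|_\infty\ge c^n$.

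\begin{thm}\label{thm:nonlinear}
Let $\varrho$ be a weak Gibbs measure with respect to a non-trivial $\mathcal C^1$-IFS.
\begin{enumerate}
\item For all $q\in[0,1]$,
\[
\beta_\varrho(q)=\sup_{m\in\Me}\Bigl((1-q)\dim m-q\,\frac{J(m)}{\chi(m)}\Bigr).
\]
\item Suppose that $\Phi$ is real analytic and exponentially separated, or that it consists of similarities without exact overlaps. Define $\tf$ through the topological pressure by $P(q\psi+\tf(q)\varphi)=0$. Then $\beta_\varrho=\widehat\tau_{\mathrm{free}}$ on $[0,1]$, and $s_\varrho$ is the fixed point of this function.
\end{enumerate}
\end{thm}

Part (1) is due to Feng and Hu \cite[Theorem 2.13]{FH} for $q=0$. Its proof uses separated subsystems, an idea close to that of Peres and Solomyak \cite{PS}. Part (2) rests on Rapaport's dimension theorem \cite{Ra} in the analytic case. For Bernoulli weights and similarities, it already follows from \cite{BF} together with \cite{OAI,KK}.

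The entropy-rate formula is an essential input to Theorem~\ref{thm:main}, and we use it as a black box. It only concerns independent increments. With exact overlaps, the measures that govern $\beta_\varrho$ need not have independent increments, and replacing a process by independent copies of its blocks could destroy much of the entropy $h_\Phi$. Our main new tool, Proposition~\ref{prop:key}, shows that this does not happen for straight words. Its proof uses the product formula. Heights were related to the entropy of affine random walks by Breuillard and Varj\'u \cite{BV}, and our heights on finitely generated fields are of the kind introduced by Moriwaki \cite{Mo}. Conditioning on the contraction ratios of blocks goes back to \cite{GSSY}. We do not treat the range $q>1$, for which see \cite{Sh}; it plays no role for $s_\varrho$.

\section{Kre\u{\i}n--Feller operators and the $L^q$-spectrum}

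A number $\lambda$ is an eigenvalue of $\Delta_\varrho$ if some $f\in H^1_0(0,1)$, non-zero in $L^2_\varrho$, satisfies
\[
\int_0^1f'g'\dd x=\lambda\int fg\dd\varrho\qquad\text{for all }g\in H^1_0(0,1).
\]
Atoms at $0$ or $1$ have no effect, so this is the operator of $\varrho|_{(0,1)}$ in \cite{KNb}. We need only one fact about it.

\begin{thm}[{\cite[Theorem 1.1]{KNb}}]\label{thm:KN}
For a weak Gibbs measure with respect to a non-trivial $\mathcal C^1$-IFS, the spectral dimension exists and is the unique fixed point of $\beta_\varrho$ in $[0,1]$.
\end{thm}

The operation $f\mapsto\widehat f$ preserves order, and $\widehat f\le f$. For $\delta,\iota\ge0$, let $L_{\delta,\iota}(q):=(1-q)\delta-q\iota$.

\begin{lem}\label{lem:hat}
Let $\mathcal K\subset[0,\infty)^2$ be non-empty and bounded, and let $f:=\sup_{(\delta,\iota)\in\mathcal K}L_{\delta,\iota}$.
\begin{enumerate}
\item $\widehat L_{\delta,\iota}=L_{\min\{1,\delta\},\iota}$.
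\item The function $f$ is Lipschitz, and its fixed point is $\sup_{\mathcal K}\delta/(1+\delta+\iota)$.
\item If $\mathcal K$ is convex, then $\widehat f=\sup_{\mathcal K}\widehat L_{\delta,\iota}$.
\end{enumerate}
\end{lem}

\begin{proof}
At $q=0$, (1) and (3) are clear. For $q>0$, the substitution $t=q/p$ gives
\[
\widehat L_{\delta,\iota}(q)=\min_{q\le t\le1}\bigl((1-t)+(t-q)\delta-q\iota\bigr).
\]
Evaluating at the endpoints proves (1). The bracket is affine in $t$ and in $(\delta,\iota)$, so the minimax theorem on $[q,1]\times\overline{\mathcal K}$ proves (3). For (2), the slopes are bounded, and $L_{\delta,\iota}(q)>q$ if and only if $q<\delta/(1+\delta+\iota)$.
\end{proof}

\section{Iterated function systems and the thermodynamic formalism}\label{sec:ifs}

A \emph{$\mathcal C^1$-IFS} is a finite family of $\mathcal C^1$-maps $T_i:[0,1]\to[0,1]$ with $0<|T_i'|<1$. It is \emph{non-trivial} if the maps have no common fixed point. It has \emph{no exact overlaps} if $u\mapsto T_u$ is injective on each $I^n$. Let $\sigma$ be the shift on $I^\N$, and put
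\[
\pi(\omega):=\lim_{n\to\infty}T_{\omega|_n}(0),\qquad\varphi(\omega):=\log|T'_{\omega_1}(\pi\sigma\omega)|.
\]
For similarities we write $T_u(x)=r_ux+b_u$.

Let $\psi$ be continuous on $I^\N$ with $\sum_ie^{\psi(i\omega)}=1$ for all $\omega$. A \emph{weak $\psi$-Gibbs measure} is a probability measure $\nu$ fixed by the dual of the operator $f\mapsto\sum_ie^{\psi(i\,\cdot)}f(i\,\cdot)$. It is shift-invariant. Self-similar measures correspond to $\psi(\omega)=\log p_{\omega_1}$. By \cite[Section 4]{KNb}, there is a non-decreasing sequence $c_n=o(n)$ such that the Birkhoff sums satisfy
\begin{equation}\label{eq:dist}
|\log\nu[u]-S_n\psi(\omega)|\le c_n,\qquad\bigl|\log|T_u'(x)|-S_n\varphi(\omega)\bigr|\le c_n
\end{equation}
for all $u\in I^n$, $\omega\in[u]$ and $x\in[0,1]$. In particular, $0\le-\log\nu[u]=O(n)$.

Let $\eta$ be a probability vector on $I^n$, and let $U,U_1,U_2,\dots$ be independent words with law $\eta$. Put
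\[
D(\eta):=\sum_u\eta(u)\log\frac{\eta(u)}{\nu[u]}\ \ge0,\qquad H_\Phi(\eta):=H(T_U).
\]
The function $D$ is convex and $H_\Phi$ is concave. For a probability measure $m$ on $I^\N$, let $m|_n$ be the law of $\omega|_n$, and put $H_n(m):=H_\Phi(m|_n)$.

\begin{lem}\label{lem:basic}
On $\M$, the function $\chi$ is affine, continuous and positive. The function $J$ is affine, bounded and lower semicontinuous, and $J(m)=\lim_nD(m|_n)/n$. For similarities, $h_\Phi=\inf_nH_n/n$ is affine and upper semicontinuous, and it equals $h$ if there are no exact overlaps.
\end{lem}

\begin{proof}
The statements on $\chi$ and $J$ follow from \eqref{eq:dist}, since $h$ is affine and upper semicontinuous. For invariant $m$, the sequence $H_n(m)$ is subadditive, and each $H_n$ is continuous in $m$. This gives the infimum and the semicontinuity. For a convex combination of $l$ probability measures,
\begin{equation}\label{eq:mix}
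0\le H_n\Bigl(\sum_ja_jm_j\Bigr)-\sum_ja_jH_n(m_j)\le\log l,
\end{equation}
so $h_\Phi$ is affine. The last claim is immediate.
\end{proof}

Regard $\eta^\N$ as a measure on $I^\N$, and define the \emph{block measure}
\[
m_\eta:=\frac1n\sum_{j=0}^{n-1}\eta^\N\circ\sigma^{-j}.
\]
Let $\mathcal B$ be the set of all block measures, for all $n$. The projection $\mu_\eta:=\eta^\N\circ\pi^{-1}$ is the stationary measure of the system $(T_u)_{u\in I^n}$ with weights $\eta$.

\begin{lem}\label{lem:block}
The measure $m_\eta$ is ergodic, $\dim m_\eta=\dim\mu_\eta$, and $nh(m_\eta)=H(\eta)$. Moreover,
\[
|nJ(m_\eta)-D(\eta)|\le c_n,\qquad\Bigl|n\chi(m_\eta)+\sum_u\eta(u)\log|T_u'(0)|\Bigr|\le c_n .
\]
For similarities,
\[
n\chi(m_\eta)=-\sum_u\eta(u)\log|r_u|,\qquad nh_\Phi(m_\eta)=\lim_{K\to\infty}\frac1KH(T_{U_1}\circ\dots\circ T_{U_K}).
\]
\end{lem}

\begin{proof}
The measure $\eta^\N$ is Bernoulli for $\sigma^n$, which gives ergodicity and the value of $h$. The dimensions agree because $\mu_\eta$ is absolutely continuous with respect to the exact dimensional measure $m_\eta\circ\pi^{-1}$. The statements on $J$ and $\chi$ follow from \eqref{eq:dist} and $n\int f\dd m_\eta=\int S_nf\dd\eta^\N$.

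Since similarities are invertible, $T_{\omega|_k}$ and $T_{(\sigma^j\omega)|_k}$ determine each other once $2j$ letters are known. Hence $|H_k(\eta^\N\circ\sigma^{-j})-H_k(\eta^\N)|\le2j\log\#I$. Now apply \eqref{eq:mix} to $H_{Kn}(m_\eta)$.
\end{proof}

\begin{thm}[Entropy-rate formula, {\cite[Theorem 1.1]{KK}}, \cite{OAI}]\label{thm:EO}
Let $g_1,g_2,\dots$ be independent contracting similarities of $\R$ with a common finitely supported law. The associated self-similar measure has dimension $\min\{1,h/\chi\}$, where $h=\lim_KH(g_1\circ\dots\circ g_K)/K$ and $\chi=-\mathbb E\log|g_1'|$.
\end{thm}

In the rest of this section $\Phi$ consists of similarities. Theorem~\ref{thm:EO} and Lemma~\ref{lem:block} give
\begin{equation}\label{eq:EO}
\dim m=d(m)/\chi(m)\qquad\text{for all }m\in\mathcal B.
\end{equation}
For $m\in\M$ we set
\[
L_m(q):=\frac{(1-q)h_\Phi(m)-qJ(m)}{\chi(m)},\qquad\text{so that}\qquad\widehat L_m(q)=\frac{(1-q)d(m)-qJ(m)}{\chi(m)} .
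\]

\begin{lem}\label{lem:finite}
Let $\varnothing\ne W\subset I^n$, $q\in[0,1]$ and $t\in\R$. Then
\[
\log\sum_g\nu_W(g)^q|g'|^t=\max_\eta\Bigl((1-q)H_\Phi(\eta)-qD(\eta)+t\sum_u\eta(u)\log|r_u|\Bigr),
\]
where $\eta$ runs over the probability vectors on $W$.
\end{lem}

\begin{proof}
Fix the law $(p_g)$ of $T_U$. By the log-sum inequality, $D(\eta)\ge\sum_gp_g\log(p_g/\nu_W(g))$. Equality holds if $\eta$ is proportional to $\nu$ on each set $\{u\in W:T_u=g\}$. For this choice, the bracket equals $\sum_gp_g\log(\nu_W(g)^q|g'|^t/p_g)$. By Jensen's inequality, its maximum over $(p_g)$ is the left-hand side.
\end{proof}

The next statement is a variant of the subadditive variational principle \cite{CFH}.

\begin{prop}\label{prop:tau}
For $q\in[0,1]$, the limit in \eqref{eq:tau} exists, $\tau(q)$ is well defined, and $\tau(q)=\max_{m\in\M}L_m(q)$. The maximum is attained at an ergodic measure.
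\end{prop}

\begin{proof}
Let $Z_n$ be the sum in \eqref{eq:tau}, and let $F:=(1-q)h_\Phi-qJ-t\chi$. Taking $\eta=m|_n$ in Lemma~\ref{lem:finite} gives $\liminf_nn^{-1}\log Z_n\ge F(m)$ for all $m\in\M$.

Conversely, let $\eta_n$ be a maximizer in Lemma~\ref{lem:finite} for $W=I^n$. Pass to a subsequence along which $n^{-1}\log Z_n$ tends to its upper limit and $m_{\eta_n}$ tends to some $m\in\M$. Fix $k$. For each of the $k$ possible offsets, cut a word of length $n$ into blocks of length $k$ and at most $2k$ further letters. Summing over the offsets and using concavity, we get
\[
kH_\Phi(\eta_n)\le\sum_{j<n}H_k(\eta_n^\N\circ\sigma^{-j})+2k^2\log\#I\le nH_k(m_{\eta_n})+2k^2\log\#I .
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\limsup H_\Phi(\eta_n)/n\le h_\Phi(m)$. By Lemmas~\ref{lem:basic} and~\ref{lem:block}, $\liminf D(\eta_n)/n\ge J(m)$, and the Lyapunov exponents converge. Hence $\limsup_nn^{-1}\log Z_n\le F(m)$.

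Thus $P_\Phi(q,t)=\max_\M F$. As $F$ is affine and upper semicontinuous, it attains its maximum at an extreme point of $\M$. Since $\chi$ is bounded away from $0$, the maximum vanishes exactly when $t=\max_mL_m(q)$.
\end{proof}

\section{Heights and the entropy of straight words}

Throughout this section $\Phi$ consists of similarities. We show that a random walk whose steps are straight words has almost the same entropy rate as its first step.

\begin{prop}\label{prop:key}
There are constants $C,\eps_0>0$, depending only on $\Phi$, with the following property. If $0<\eps<\eps_0$ and $n\ge n_0(\eps)$, then for every $\theta\in\Theta$ and every probability vector $\eta$ on $W_n(\theta,\eps)$,
\[
h_\Phi(m_\eta)\ge\frac1nH_\Phi(\eta)-C\eps .
\]
\end{prop}

Let $k\subset\R$ be the field generated by all $r_i$ and $b_i$. We need a product formula on $k$ that detects the contraction of the $r_i$.

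\begin{lem}\label{lem:places}
There are a $\sigma$-finite measure space $V=V_\infty\sqcup V_0$ and absolute values $|\cdot|_v$ on $k$, $v\in V$, such that:
\begin{enumerate}
\item the set $V_\infty$ has finite measure, $|\cdot|_v$ comes from an embedding $k\to\C$ for $v\in V_\infty$, and $|\cdot|_v$ is ultrametric for $v\in V_0$;
\item for each $x\in k\setminus\{0\}$, the function $v\mapsto\log|x|_v$ is integrable and $\int\log|x|_v\dd v=0$;
\item the set $V_*:=\{v:|r|_v<1\text{ for all }r\in R\}$ has positive measure.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a transcendence basis $\xi=(\xi_1,\dots,\xi_l)$, and write $k_0=\mathbb Q(\xi)$ and $k=k_0(\alpha)$. For $0<\kappa<1$, consider the torus
\[
\mathbb T:=\{z\in\C^l:|z_j-\xi_j|=\kappa\text{ for all }j\}
\]
with its normalized Haar measure. It is a point if $l=0$. We discard the null set of points with algebraically dependent coordinates. Each remaining $z$ defines an embedding $k_0\to\C$ with $\xi\mapsto z$. The number $\alpha$ is a simple root of its minimal polynomial over $k_0$. By the implicit function theorem, we can fix $\kappa$ so small that each of these embeddings has an extension to $k$ that maps $R$ into the open unit disc.

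For a non-zero polynomial $P\in\Z[X_1,\dots,X_l]$, put
\[
w(P):=\int_{\mathbb T}\log|P(z)|\dd z+\log(1/\kappa)\deg P .
\]
We claim that $w(P)\ge0$. Write $z=\xi+\kappa ty$, with $t$ on the unit circle and $y$ on the unit torus. Let $P^*$ be the homogeneous part of $P$ of top degree. By Jensen's formula, the mean of $\log|P(z)|$ over $t$ is at least $\log|\kappa^{\deg P}P^*(y)|$. The mean of $\log|P^*(y)|$ is the logarithmic Mahler measure of a non-zero integer polynomial, so it is non-negative. This proves the claim.

Identify $k_0$ with $\mathbb Q(X_1,\dots,X_l)$, and equip it with the following absolute values:
\begin{itemize}
\item $|f(z)|$ for $z\in\mathbb T$, with Haar measure;
\item $e^{\deg f}$, with mass $\log(1/\kappa)$;
\item $e^{-\operatorname{ord}_Pf}$, with mass $w(P)$, for each prime element $P$ of $\Z[X_1,\dots,X_l]$ up to sign.
\end{itemize}
The product formula holds for each prime element by the definition of $w$. By unique factorization it holds on $k_0\setminus\{0\}$.

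Now replace each of these absolute values by the $[k:k_0]$ absolute values coming from the embeddings of $k$ over $k_0$ into an algebraically closed valued extension of $k_0$. Number them measurably, and give each the same weight as before. This defines $V$, and (1) and (3) hold.

The roots of a monic polynomial are bounded by the largest absolute value of its coefficients, up to a factor $2$ in the archimedean case. Applied to the minimal polynomials of $x$ and $1/x$, this shows that $\log|x|_v$ is integrable. Its integral vanishes by the product formula for the norm $N_{k/k_0}(x)$.
\end{proof}

Define
\[
\Lambda(v):=\sum_{r\in R}\bigl|\log|r|_v\bigr|,\qquad A:=\int\Lambda\dd v,\qquad\gamma_0:=\int_{V_*}\min_{r\in R}\bigl(-\log|r|_v\bigr)\dd v>0 .
\]
Let $\eps_0:=\gamma_0/(8A)$. Given $0<\eps<\eps_0$, put $\delta:=4A\eps/\gamma_0$ and $n':=\lfloor(1-\delta)n\rfloor$. The \emph{class} of a word $u\in I^n$ is the pair formed by its signed ratio $r_u$ and its suffix $u_{n'+1}\cdots u_n$.

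\begin{lem}\label{lem:free}
For $n\ge n_0(\eps)$ the following holds for all $\theta\in\Theta$ and $K\in\N$. Let $u^1,\dots,u^K$ and $w^1,\dots,w^K$ belong to $W_n(\theta,\eps)$, with $u^j$ and $w^j$ in the same class for each $j$. If
\[
T_{u^1}\circ\dots\circ T_{u^K}=T_{w^1}\circ\dots\circ T_{w^K},
\]
then $T_{u^j}=T_{w^j}$ for all $j$.
\end{lem}

\begin{proof}
Suppose not, and put $x_j:=b_{u^j}-b_{w^j}$. After cancelling equal maps on the left, we may assume $x_1\ne0$. Comparing translation parts gives
\begin{equation}\label{eq:relation}
x_1=-\sum_{j=2}^Kr_{u^1}\cdots r_{u^{j-1}}\,x_j .
\end{equation}
Let $\ell(v):=\sum_r\theta_r\log|r|_v$, with positive and negative parts $\ell^+$ and $\ell^-$. By Lemma~\ref{lem:places},
\[
\gamma:=\int\ell^+\dd v=\int\ell^-\dd v\ge\gamma_0 .
\]
For $u\in W_n(\theta,\eps)$ and $j\le n$, straightness gives
\begin{equation}\label{eq:straight}
\log|r_{u|_j}|_v\le j\ell(v)+\eps n\Lambda(v).
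\end{equation}

We have $b_u=\sum_{j<n}r_{u|_j}b_{u_{j+1}}$. For two words in the same class, the terms with $j\ge n'$ agree. So each of $x_1,\dots,x_K$ is a sum of at most $2n$ terms $\pm r_{u|_j}b_i$ with $u$ straight and $j\le(1-\delta)n$. Let $\Gamma(v):=\max_i\log^+|b_i|_v$, which is integrable. Then $|x_j|_v\le M_v$ for all $j$, where
\[
\log M_v:=(1-\delta)n\ell^+(v)+\eps n\Lambda(v)+\Gamma(v)+\mathbf 1_{V_\infty}(v)\log(2n).
\]
By \eqref{eq:straight}, we also have $|r_{u^j}|_v\le a_v:=\exp(n\ell(v)+\eps n\Lambda(v))$.

We claim that
\begin{equation}\label{eq:local}
|x_1|_v\le2^{\mathbf 1_{V_\infty}(v)}\min\{1,a_v\}\,M_v .
\end{equation}
If $v\in V_0$ and $a_v\le1$, apply the ultrametric inequality to \eqref{eq:relation}. If $v\in V_\infty$ and $a_v\le1/2$, sum a geometric series in \eqref{eq:relation}. In the remaining cases, \eqref{eq:local} follows from $|x_1|_v\le M_v$.

Take logarithms in \eqref{eq:local}, use $\log\min\{1,a_v\}\le-n\ell^-(v)+\eps n\Lambda(v)$, and integrate. The product formula yields
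\[
0\le-n\gamma+(1-\delta)n\gamma+2A\eps n+O(\log n)\le-2A\eps n+O(\log n).
\]
The implied constant depends only on $\Phi$, so this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Condition on the classes of $U_1,\dots,U_K$. The words remain independent, and by Lemma~\ref{lem:free} the composed map determines each $T_{U_j}$. Hence
\[
H(T_{U_1}\circ\dots\circ T_{U_K})\ge K\,H(T_U\mid\text{class of }U).
\]
There are at most $(n+1)^{\#I}(\#I)^{\delta n+1}$ classes. So the right-hand side is at least
\[
K\bigl(H_\Phi(\eta)-\delta n\log\#I-O(\log n)\bigr).
\]
By Lemma~\ref{lem:block}, the claim holds with $C=1+4A\gamma_0^{-1}\log\#I$, after enlarging $n_0(\eps)$.
\end{proof}

\section{Spectral dimensions}

\subsection{Weak Gibbs measures for $\mathcal C^1$-IFS}

In this subsection $\Phi$ is any non-trivial $\mathcal C^1$-IFS. Fix $q\in[0,1]$, and for $m\in\Me$ write
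\[
G(m):=(1-q)\dim m-qJ(m)/\chi(m).
\]
For a dyadic interval $C$ of length $2^{-n}$, let $3C$ be its union with its two neighbours.

\begin{lem}\label{lem:lower}
For every $m\in\Me$ we have $\liminf_n\beta_n(q)\ge G(m)$.
\end{lem}

\begin{proof}
Fix $0<\eps<\chi(m)$, and let $k:=\lceil n\log2/(\chi(m)-\eps)\rceil$. We use the theorems of Birkhoff and Shannon--McMillan--Breiman, together with \eqref{eq:dist} and exact dimensionality. For large $n$, they give a set $E\subset I^\N$ with $m(E)\ge1/2$ such that all $\omega\in E$ satisfy
\[
\|T'_{\omega|_k}\|_\infty\le2^{-n},\qquad\nu[\omega|_k]\ge e^{-k(J(m)+\eps)}m[\omega|_k],
\]
and
\[
m\circ\pi^{-1}\bigl([\pi\omega-2^{-n},\pi\omega+2^{-n}]\bigr)\le2^{-n(\dim m-\eps)}.
\]
Put $w_C:=m(E\cap\pi^{-1}C)$ for $C\in\mathcal D_n$. Then $\sum_Cw_C\ge1/2$ and $w_C\le2^{-n(\dim m-\eps)}$. Every cylinder $[\omega|_k]$ with $\omega\in E\cap\pi^{-1}C$ projects into $3C$, so $\varrho(3C)\ge e^{-k(J(m)+\eps)}w_C$. Since $x\mapsto x^q$ is subadditive,
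\[
3\sum_C\varrho(C)^q\ge\sum_C\varrho(3C)^q\ge\tfrac12\,e^{-kq(J(m)+\eps)}\,2^{n(1-q)(\dim m-\eps)} .
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $\limsup_n\beta_n(q)\le\sup_{m\in\mathcal B}G(m)$.
\end{lem}

\begin{proof}
Consider the words $u$ that are minimal with $\|T_u'\|_\infty\le2^{-n}$. Their cylinders partition $I^\N$, and their lengths are comparable to $n$. By \eqref{eq:dist}, uniformly in these $u$ and in $x$,
\begin{equation}\label{eq:stop}
\log|T_u'(x)|=-n\log2+o(n).
\end{equation}
Let $C(u)\in\mathcal D_n$ contain $T_u(0)$, so that $T_u([0,1])\subset3C(u)$. Then $\varrho(C)$ is at most the total $\nu$-measure of the cylinders $[u]$ with $C(u)\subset3C$.

Sort the words by their length and by the index of $C(u)$ modulo $4$. This produces $O(n)$ families. For a family $W$, put
\[
z_C:=\sum_{u\in W,\ C(u)=C}\nu[u],\qquad Y:=\sum_Cz_C^q .
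\]
By subadditivity of $x\mapsto x^q$, some family $W\subset I^l$ satisfies
\begin{equation}\label{eq:Y}
\log Y\ge\beta_n(q)\,n\log2-O(\log n).
\end{equation}
For this family, let $p_C:=z_C^q/Y$ if $z_C>0$, and let $\eta(u):=p_{C(u)}\nu[u]/z_{C(u)}$ for $u\in W$. Then $D(\eta)=\sum_Cp_C\log(p_C/z_C)$, and therefore
\begin{equation}\label{eq:identity}
(1-q)H(p)-qD(\eta)=\log Y .
\end{equation}

Let $\underline r:=\min\{|T_u'(x)|:u\in W,\ x\in[0,1]\}$. We claim that $\dim\mu_\eta\ge H(p)/\log(1/\underline r)$. Sample $\eta^\N$ in two stages. First choose, independently for all $j\in\N$ and all $C$, a word $u_j(C)$ with law $\eta(\,\cdot\mid C(u)=C)$. Then choose independent intervals $C_1,C_2,\dots$ with law $p$, and concatenate the words $u_j(C_j)$.

Fix the outcome of the first stage. The intervals $3C$ with $z_C>0$ are at distance at least $2^{-n}$ from each other. So two sequences $(C_j)$ that first differ at position $j$ give points at distance at least $\underline r^{\,j-1}2^{-n}$. A ball of smaller radius about the point coded by $(C_j)$ thus has conditional measure at most $p_{C_1}\cdots p_{C_j}$. By the law of large numbers, the conditional measure has lower local dimension at least $H(p)/\log(1/\underline r)$ almost everywhere. It therefore vanishes on sets of smaller Hausdorff dimension. Averaging over the first stage proves the claim.

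By \eqref{eq:stop} and Lemma~\ref{lem:block}, both $\log(1/\underline r)$ and $l\chi(m_\eta)$ equal $n\log2+o(n)$, and $lJ(m_\eta)=D(\eta)+o(n)$. As $H(p)$ and $D(\eta)$ are $O(n)$, we obtain from \eqref{eq:Y} and \eqref{eq:identity} that
\[
G(m_\eta)\ge\frac{(1-q)H(p)-qD(\eta)}{n\log2}-o(1)\ge\beta_n(q)-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Since $\mathcal B\subset\Me$, the two lemmas give
\begin{equation}\label{eq:var}
\beta_\varrho(q)=\sup_{m\in\Me}G(m)=\sup_{m\in\mathcal B}G(m).
\end{equation}
This proves (1).

For (2), let $\mathcal K:=\{(h(m)/\chi(m),J(m)/\chi(m)):m\in\M\}$. This set is bounded. It is convex because $h$, $J$ and $\chi$ are affine. The classical variational principle reads
\[
P(q\psi+t\varphi)=\max_\M\bigl((1-q)h-qJ-t\chi\bigr),
\]
so $\tf=\sup_{\mathcal K}L_{\delta,\iota}$. By Lemma~\ref{lem:hat},
\begin{equation}\label{eq:free}
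\widehat\tau_{\mathrm{free}}(q)=\sup_{m\in\M}\Bigl((1-q)\min\Bigl\{1,\frac{h(m)}{\chi(m)}\Bigr\}-q\frac{J(m)}{\chi(m)}\Bigr).
\end{equation}
Hence $\beta_\varrho\le\widehat\tau_{\mathrm{free}}$ by (1).

For the converse, we may restrict \eqref{eq:free} to fully supported measures, by mixing $m$ with a small multiple of $\nu$. For such $m$, let $\eta_n:=m|_n$. Then
\begin{equation}\label{eq:reg}
\dim m_{\eta_n}=\min\{1,h(m_{\eta_n})/\chi(m_{\eta_n})\}.
\end{equation}
For similarities without exact overlaps, this is \eqref{eq:EO}. In the analytic case we use Rapaport's theorem \cite[Theorem 1.2]{Ra}. It states that, for a non-trivial, exponentially separated, real analytic IFS and a positive probability vector $p$, the stationary measure has dimension $\min\{1,H(p)/\chi\}$, where $\chi$ is its Lyapunov exponent. The theorem applies to $(T_u)_{u\in I^n}$, because separation at one level passes to all lower levels by appending a common suffix. This gives \eqref{eq:reg}.

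By Lemmas~\ref{lem:basic} and~\ref{lem:block}, the values of $h$, $J$ and $\chi$ at $m_{\eta_n}$ converge to their values at $m$. So \eqref{eq:var}, \eqref{eq:free} and \eqref{eq:reg} give $\beta_\varrho\ge\widehat\tau_{\mathrm{free}}$. The statement on $s_\varrho$ is Theorem~\ref{thm:KN}.
\end{proof}

\subsection{Similarities with arbitrary overlaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:var} and \eqref{eq:EO},
\begin{equation}\label{eq:B}
\beta_\varrho=\sup_{m\in\mathcal B}\widehat L_m\le\sup_{m\in\Me}\widehat L_m .
\end{equation}
We show that $\sup_{\Me}\widehat L_m\le\sup_\theta\widehat\tau_\theta\le\beta_\varrho$. Write
\[
f_n(p)=f_{n,\theta,\eps}(p):=\frac1n\log\sum_g\nu_{W_n(\theta,\eps)}(g)^p .
\]
By the law of large numbers, $W_n(\theta,\eps)$ is non-empty for large $n$. Since $-\log\nu[u]=O(n)$, the functions $f_n$ are uniformly bounded and uniformly Lipschitz on $[0,1]$. In particular, $\tau_\theta$ is Lipschitz.

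\emph{Step 1: each ergodic measure is dominated by a direction.}
Let $m\in\Me$ and $\theta_r:=m\{\omega:|r_{\omega_1}|=r\}$, so that $\chi(m)=\chi_\theta$. By Birkhoff's theorem, $m|_n(W_n(\theta,\eps))\to1$. Let $\eta_n$ be $m|_n$ conditioned on $W_n(\theta,\eps)$. The total variation distance between $\eta_n$ and $m|_n$ tends to $0$, and $I^n$ has $e^{O(n)}$ elements. Hence
\[
H_\Phi(\eta_n)=nh_\Phi(m)+o(n),\qquad D(\eta_n)=nJ(m)+o(n).
\]
Lemma~\ref{lem:finite} gives $\liminf_nf_n(p)\ge(1-p)h_\Phi(m)-pJ(m)$. Thus $L_m\le\tau_\theta$, and so $\widehat L_m\le\widehat\tau_\theta$.

\emph{Step 2: each direction is realized by block measures.}
Fix $\theta\in\Theta$, $0<q\le1$ and $0<\eps<\eps_0$. For a probability vector $\eta$ on $W_n(\theta,\eps)$ and $t\in[q,1]$, put
\[
\Psi(\eta,t):=(1-t)\chi_\theta+(t-q)\frac{H_\Phi(\eta)}n-q\frac{D(\eta)}n .
\]
This function is continuous, concave in $\eta$ and affine in $t$. By Lemma~\ref{lem:finite},
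\[
\max_\eta\Psi(\eta,t)=(1-t)\chi_\theta+tf_n(q/t).
\]
The minimax theorem therefore provides a vector $\eta_n$ with
\[
(1-q)\min\Bigl\{\chi_\theta,\frac{H_\Phi(\eta_n)}n\Bigr\}-q\frac{D(\eta_n)}n=\min_{q\le t\le1}\bigl((1-t)\chi_\theta+tf_n(q/t)\bigr).
\]
The $f_n$ are equicontinuous, and $\liminf_nf_n\ge\chi_\theta\tau_\theta$ because $W_n(\theta,\eps)$ increases with $\eps$. So the lower limit of the right-hand side is at least $\chi_\theta\widehat\tau_\theta(q)$.

For large $n$, Lemma~\ref{lem:block} and Proposition~\ref{prop:key} give
\[
\chi(m_{\eta_n})=\chi_\theta+O(\eps),\qquad J(m_{\eta_n})=\frac{D(\eta_n)}n+o(1),\qquad h_\Phi(m_{\eta_n})\ge\frac{H_\Phi(\eta_n)}n-C\eps .
\]
Hence $\liminf_n\widehat L_{m_{\eta_n}}(q)\ge\widehat\tau_\theta(q)-O(\eps)$. By \eqref{eq:B}, we conclude that $\beta_\varrho(q)\ge\widehat\tau_\theta(q)$.

This extends to $q=0$. Indeed, $\beta_\varrho$ is continuous by \eqref{eq:B}, and $\widehat\tau_\theta(q)\ge\widehat\tau_\theta(0)-O(q)$ because $\tau_\theta$ is Lipschitz.

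\emph{Step 3: conclusion.}
If $\max_r|\theta_r'-\theta_r|\le\eps$, then $W_n(\theta',\eps)\subset W_n(\theta,2\eps)$. So $\tau_\theta(p)$, and with it $\widehat\tau_\theta(q)$, is upper semicontinuous in $\theta$. The supremum over $\Theta$ is therefore a maximum. The formula for $s_\varrho$ follows from Theorem~\ref{thm:KN} and Lemma~\ref{lem:hat}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Here $\nu$ is a Bernoulli measure, and $J(m)=0$ only for $m=\nu$. By \eqref{eq:EO}, $\dim_H\varrho=1$ is equivalent to $h_\Phi(\nu)\ge\chi(\nu)$. Every quotient in the formula for $s_\varrho$ is at most $1/2$. If $h_\Phi(\nu)\ge\chi(\nu)$, then $m=\nu$ attains this value.

Conversely, if $s_\varrho=1/2$, there are $m_j\in\Me$ with $J(m_j)\to0$ and $d(m_j)/\chi(m_j)\to1$. By Lemma~\ref{lem:basic}, $m_j\to\nu$ and $h_\Phi(\nu)\ge\chi(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
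By Proposition~\ref{prop:tau}, $L_m\le\tau$ for all $m$. So Theorem~\ref{thm:main} gives $\beta_\varrho\le\widehat\tau\le\tau$.

Suppose that $\tq<q\le1$, and choose $m\in\Me$ with $L_m(q)=\tau(q)$. We claim that $\delta:=L_m(0)\le1$. If $\tq=0$, then $\delta\le\tau(0)\le1$. Otherwise, the definition of $\tq$ gives
\[
\frac{L_m(\tq)-1}{\tq}\le\frac{\tau(\tq)-1}{\tq}\le\frac{\tau(q)-1}q=\frac{L_m(q)-1}q .
\]
As $L_m$ is affine, this says that $(\delta-1)(1/\tq-1/q)\le0$, which proves the claim. Hence $\beta_\varrho(q)\ge\widehat L_m(q)=L_m(q)=\tau(q)$. At $q=\tq$ we use continuity if $\tq<1$, and $\beta_\varrho(1)=\tau(1)=0$ if $\tq=1$. The statements on $s_\varrho$ follow from Theorem~\ref{thm:KN}.

The Minkowski dimension of the attractor is
\[
\beta_\varrho(0)=\sup_{m\in\Me}\min\{1,L_m(0)\}=\min\{1,\tau(0)\}.
\]
By \eqref{eq:var} at $q=0$, the Hausdorff dimension is no smaller.

In case (1), $\Theta$ is a single point and $W_n(\theta,\eps)=I^n$. So $\tau_\theta=\tau$, and Theorem~\ref{thm:main} applies.

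In case (2), choose $m\in\Me$ with $L_m(\tq)=\tau(\tq)$. Both $L_m$ and the line $p\mapsto1+p(\tau(\tq)-1)/\tq$ support $\tau$ at $\tq$, so they coincide. Hence $\beta_\varrho\ge\widehat L_m=L_m=\widehat\tau$ on $[0,\tq]$.

In case (3), $h_\Phi=h$. So $\tau=\tf$ by Proposition~\ref{prop:tau}, and Theorem~\ref{thm:nonlinear}(2) applies.
\end{proof}

\subsection{An example in which the direction matters}

The idea is to take two families of maps whose ratios have opposite behaviour at some primes. A word that uses both families then produces fewer distinct maps than its two parts would suggest.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $a$ be a large integer, and put $A:=a^2$, $B:=a^3+1$ and $\ell:=\log a$. Let $I=I_1\sqcup I_2$, where the maps of types $1$ and $2$ are, respectively,
\[
x\mapsto\frac{Ax+j}{B}\quad(0\le j\le B-A),\qquad x\mapsto\frac{x+j}{A}\quad(0\le j<a),
\]
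with $j\in\Z$. Distribute the weight $a^{-3}$ uniformly over $I_1$ and the weight $1-a^{-3}$ uniformly over $I_2$. All implied constants below are independent of $a$.

Let $m\in\Me$ and $x:=m\{\omega:\omega_1\in I_1\}$. Since $h(m)\le H(m|_1)$, we have $J(m)\ge D(m|_1)$. This gives
\begin{equation}\label{eq:ex1}
\chi(m)=(2-x)\ell+O(1),\qquad J(m)\ge3x\ell-\log2 .
\end{equation}

To estimate $h_\Phi(m)$, fix a sequence of $n$ types, of which $n_1$ are equal to $1$. Let $y_j$ be the number of $2$'s minus the number of $1$'s among the first $j$ types, and let $y^*:=\max_{0\le j\le n}y_j$. There are $y^*$ positions at which $y_j$ reaches a new maximum, and each carries a letter from $I_2$.

Cutting out these positions leaves at most $n$ non-empty pieces. In each piece, every prefix contains at least as many $1$'s as $2$'s. Suppose that a word $w$ follows the types of such a piece and has $e$ letters from $I_1$. In the sum $b_w=\sum_jr_{w|_j}b_{w_{j+1}}$, no term has a negative power of $A$. So $b_w\in B^{-e}\Z\cap[0,1]$, and the piece produces at most $2B^e$ maps. The whole type sequence therefore produces at most $2^nB^{n_1}a^{y^*}$ maps.

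There are $2^n$ type sequences. By ergodicity, $n_1/n\to x$ and $y^*/n\to\max\{0,1-2x\}$ almost surely, and hence in mean. Therefore
\[
h_\Phi(m)\le\bigl(3x+\max\{0,1-2x\}\bigr)\ell+O(1).
\]
We use this bound for $x\le1/2$, and $d(m)\le\chi(m)$ for $x>1/2$. In both cases, $d(m)\le(1+x)\ell+O(1)$. By \eqref{eq:ex1}, $\chi(m)+J(m)\ge2(1+x)\ell-O(1)$. Theorem~\ref{thm:main} now yields
\[
s_\varrho\le\frac13+O(1/\ell).
\]

Next let $m_1$ and $m_2$ be the uniform Bernoulli measures on $I_1^\N$ and $I_2^\N$. Neither subsystem has exact overlaps. This is clear for $I_2$. For $w\in I_1^n$, we have $B^nb_w\equiv A^{n-1}j\pmod B$, where $j$ is the last digit of $w$. Since $A$ and $B$ are coprime, $b_w$ determines $j$, and by induction it determines $w$.

Up to errors $O(1)$, the triple $(h_\Phi,\chi,J)$ thus equals $(3\ell,\ell,3\ell)$ at $m_1$ and $(\ell,2\ell,0)$ at $m_2$. By Lemma~\ref{lem:basic}, it equals $(\frac53\ell,\frac53\ell,\ell)$ at the non-ergodic measure $m:=\frac13m_1+\frac23m_2$. Proposition~\ref{prop:tau} gives $\widehat\tau\ge\widehat L_m$, so
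\[
\widehat s\ge\frac{d(m)}{d(m)+\chi(m)+J(m)}=\frac5{13}+O(1/\ell).
\]
As $5/13>1/3$, both assertions follow for all large $a$.
\end{proof}

\end{document}
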